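\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=35mm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\SL{{\mathsf{SL}}}
\newcommand\AL{{\mathsf{AL}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On simple amenable Lie algebras of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field we construct a finitely generated simple Lie algebra that is amenable and has exponential growth. It cannot be obtained from Lie algebras of subexponential growth by elementary operations, and this answers a question of Bartholdi. More generally, the crossed product of every minimal Cantor system is amenable as a Lie algebra. The proof rests on a criterion that deduces amenability of a Lie algebra from a cocycle with values in an extensively amenable module. The last section shows that extensive amenability of modules, unlike that of group actions, is not preserved by products and depends on the functor used to define it.
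\end{abstract}
\maketitle

Groups of subexponential growth are amenable, and so is everything built from them by the four elementary operations: subgroups, quotients, extensions and directed unions. For a long time no other amenable group was known. The first one was the Basilica group, whose amenability was proved by Bartholdi and Vir\'ag~\cite{BV}. Juschenko and Monod~\cite{JM} then showed that topological full groups of minimal Cantor systems are amenable, which gave finitely generated \emph{simple} examples. The mechanism of their proof was isolated in~\cite{JNS,JMMS}, and is now called extensive amenability.

Bartholdi has recently developed amenability for Lie algebras~\cite{BH} and extensive amenability for modules~\cite{BE}. We work over an arbitrary field $\Bbbk$.

\begin{defn*}[Elek~\cite{Elek}, Bartholdi~\cite{BH}]
A left module $V$ over an associative algebra $R$ is \emph{amenable} if for all $\epsilon>0$ and all finite-dimensional $F\le R$ some finite-dimensional $E\le V$ satisfies
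\[\dim((E+FE)/E)<\epsilon\dim E.\]
A Lie algebra $L$ is \emph{amenable} if its enveloping algebra $U(L)$ is amenable as a left module over itself.
\end{defn*}

Let $\AL$ be the class of amenable Lie algebras. Let $\SL$ be the smallest class that contains the Lie algebras of subexponential growth and is closed under the four elementary operations. It is shown in~\cite{BH} that $\SL\subseteq\AL$, and it is asked there whether the inclusion is strict. The amenable examples in that article all belong to $\SL$: the simple ones have subexponential growth, and the one of exponential growth is an extension of a one-dimensional algebra by a locally finite-dimensional ideal. Our main result is:

\begin{mainthm}[= Theorem~\ref{thm:simple}]\label{main:simple}
Over every field there exists a finitely generated simple amenable Lie algebra of exponential growth.
\end{mainthm}

\begin{maincor}[= Corollary~\ref{cor:SL}]
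Over every field, $\SL\ne\AL$. There is a finitely generated simple Lie algebra of exponential growth whose enveloping algebra is an Ore domain.
\end{maincor}

The examples come from dynamics. For an associative algebra $R$, write $R^-$ for $R$ with the commutator bracket. We say that $R$ is \emph{locally of subexponential growth} if $\dim D^n$ grows subexponentially for every finite-dimensional $D\le R$. The following is the counterpart for Lie algebras of the Juschenko--Monod theorem.

\begin{mainthm}[= Theorem~\ref{thm:cantor}]\label{main:cantor}
Let $T$ be a minimal homeomorphism of a Cantor set $X$, and let $B$ be a unital algebra locally of subexponential growth, for example a matrix algebra over $\Bbbk$. Then the Lie algebra $(C(X,B)\rtimes_T\Z)^-$ is amenable.
\end{mainthm}

Here $C(X,B)$ consists of the locally constant functions. Bell and Greenfeld~\cite{BG} proved that the modules over the crossed product of a minimal subshift are amenable. That is a statement about the associative algebra, whereas Theorem~\ref{main:cantor} concerns the much larger enveloping algebra of its Lie algebra. The distinction matters: the crossed product of the full shift is amenable over itself, but contains a free Lie algebra. As for groups~\cite{EM}, Theorem~\ref{main:cantor} fails if $\Z$ is replaced by $\Z^2$; see Remark~\ref{rem:Z2}.

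Following~\cite{BE}, a module $M$ over a cocommutative Hopf algebra $H$ is \emph{extensively amenable} if $\Sym(M)$ is an amenable module over the smash product $\Sym(M)\#H$. For $H=U(L)$ this smash product is $U(M\rtimes L)$, with $M$ acting on $\Sym(M)$ by multiplication and $L$ by derivations. The permanence properties of this notion are established in~\cite{BE}. We show that it can be used, like its model for groups, to prove amenability.

\begin{mainthm}[= Theorem~\ref{thm:criterion}]\label{main:criterion}
Let $M$ be an extensively amenable module over a Lie algebra $L$, and let $c\colon L\to M$ be a cocycle. If the subalgebra $\ker c$ is amenable, then $L$ is amenable.
\end{mainthm}

The analogy with groups has a limit. A product of extensively amenable $G$-sets is extensively amenable, and the notion is insensitive to the functor that supplies the ``lamps''~\cite[Theorem~1.3]{JMMS}. It is suggested in~\cite{BE} that other functors may likewise replace $\Sym$, the general theory being left open. It turns out that the choice matters.

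\begin{mainthm}[= Theorem~\ref{thm:tensor}]\label{main:tensor}
Over every field, the group $\Z/3*\Z/3$ has two extensively amenable modules whose tensor product contains a nonzero non-amenable submodule. Thus extensive amenability is not preserved by tensor products, and the functors $\Sym(M)$ and $\Sym(M\oplus M^{\otimes2})$ define different notions.
\end{mainthm}

Theorem~\ref{main:tensor} does not decide whether the symmetric and exterior algebras define the same notion. I have not been able to answer that question of~\cite{BE}.

\subsection*{Sources of the arguments}
The plan of the proof of Theorem~\ref{main:cantor} is that of Juschenko and Monod: cut an orbit in two, and use that the stabilizer of the cut is small, an observation which goes back to Putnam~\cite{Putnam}. Theorem~\ref{main:criterion} is modelled on~\cite[Corollary~1.4]{JMMS}, with a filtration in place of the decomposition into orbits. The count in Proposition~\ref{prop:subexp} is Smith's~\cite{Smith}. The simplicity and growth of the associative crossed products were studied by Nekrashevych~\cite{Nek}, and Corollary~\ref{cor:SL} follows an argument of Chou~\cite{Chou}. The slowly varying product measures in Section~\ref{sec:tensor} are adapted from~\cite{JM,JNS}.

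\section{Four lemmas on amenable modules}

We state here the results of~\cite{BH,BE} that will be used.

\begin{lem}[{\cite[\S4]{BH}}]\label{lem:perm}
A Lie algebra is amenable if all its finitely generated subalgebras have subexponential growth. The class $\AL$ is closed under subalgebras, quotients, extensions and directed unions.
\end{lem}

\begin{lem}[{\cite[Lemma~1.1]{BE}}]\label{lem:extract}
Let $V,W$ be modules over a cocommutative Hopf algebra. If $W\otimes V$, with the diagonal action, has an amenable submodule, then $V$ is amenable.
\end{lem}

\begin{lem}[{\cite[Theorems~2.1 and~3.1]{BE}}]\label{lem:ea}
Over a cocommutative Hopf algebra, nonzero extensively amenable modules are amenable. Submodules and finite direct sums of extensively amenable modules are extensively amenable.
\end{lem}

\begin{lem}\label{lem:induce}
Let $K\le L$ be Lie algebras and put $Q=U(L)/U(L)K$. If $K$ is amenable and $Q$ is an amenable $U(L)$-module, then $L$ is amenable.
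\end{lem}
\begin{proof}
Let $q\colon U(L)\to Q$ be the quotient map of coalgebras, and let $Q$ coact on $U(L)$ by $(q\otimes\mathrm{id})\Delta$. Suppose that $q$ has a linear section $\sigma$ for which
\[\Theta\colon Q\otimes U(K)\to U(L),\qquad y\otimes u\mapsto\sigma(y)u,\]
is an isomorphism of right $U(K)$-modules and left $Q$-comodules. Then~\cite[Lemma~1.3]{BE} asserts that, $Q$ being amenable, $U(L)\otimes_{U(K)}V$ is amenable for every amenable $U(K)$-module $V$. We apply this to $V=U(K)$.

To find $\sigma$, choose an ordered basis $(x_i)$ of a complement of $K$ in $L$. By the Poincar\'e--Birkhoff--Witt theorem, the images of the ordered monomials $x^\alpha$ form a basis of $Q$, and the section $\sigma(q(x^\alpha))=x^\alpha$ makes $\Theta$ bijective. Since $\Delta(x^\alpha)=\sum_\beta\binom\alpha\beta x^\beta\otimes x^{\alpha-\beta}$, this section is a coalgebra map. Together with $q(uu')=q(u)\varepsilon(u')$ for $u'\in U(K)$, this shows that $\Theta$ is colinear.
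\end{proof}

\section{Cocycles into extensively amenable modules}

A \emph{cocycle} is a linear map $c\colon L\to M$ with $c([x,y])=x\cdot c(y)-y\cdot c(x)$. Its kernel is a subalgebra of $L$.

\begin{thm}\label{thm:criterion}
Let $M$ be an extensively amenable module over a Lie algebra $L$, and let $c\colon L\to M$ be a cocycle. If $K=\ker c$ is amenable, then $L$ is amenable.
\end{thm}
\begin{proof}
The map $x\mapsto(c(x),x)$ is a homomorphism $L\to M\rtimes L$. Through it, $L$ acts on $V=\Sym(M)$ by
\[x*v=c(x)v+x\cdot v,\]
where $x\cdot v$ is the action by derivations. By hypothesis $V$ is amenable over $U(M\rtimes L)$, so it is amenable for the action $*$ of $U(L)$. We filter it by the submodules
\[V_{-1}=0,\qquad V_j=U(L)*\Sym^{\le j}(M),\]
and show that the successive quotients are induced from $K$.

For $y\in K$ and $x\in L$ we have $y\cdot c(x)=c([y,x])$. Hence $c(L)$ is a $K$-submodule of $M$, and $W_j=\Sym^j(M/c(L))$ is a $K$-module. The two actions of $K$ on $V$ agree, so the natural map $\Sym^j(M)\to V_j/V_{j-1}$ is $K$-linear. It factors through $W_j$, because
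\[c(x)v=x*v-x\cdot v\in V_{j-1}\qquad\text{for }v\in\Sym^{j-1}(M).\]
We obtain a surjection of $L$-modules
\begin{equation}\label{eq:layer}
U(L)\otimes_{U(K)}W_j\longrightarrow V_j/V_{j-1}.
\end{equation}

Choose an ordered basis $(x_i)$ of a complement of $K$ in $L$, and a basis $(n_l)$ of a complement of $c(L)$ in $M$. The $c(x_i)$ and the $n_l$ together form a basis of $M$. The polynomial $x^\alpha*n^\beta$ is equal to the monomial $c(x)^\alpha n^\beta$ plus terms of lower degree. Therefore the $x^\alpha*n^\beta$ are linearly independent. The source of~\eqref{eq:layer} has the basis $x^\alpha\otimes n^\beta$ with $|\beta|=j$. By induction on $j$, then, $V_j$ is spanned by the $x^\alpha*n^\beta$ with $|\beta|\le j$, and~\eqref{eq:layer} is an isomorphism. Consequently
\[\gr V\simeq U(L)\otimes_{U(K)}W,\qquad W=\bigoplus_{j\ge0}W_j.\]

The module $\gr V$ is amenable. Indeed, for finite-dimensional $E\le V$ and $F\le U(L)$, the induced filtrations give $\dim\gr E=\dim E$ and $\gr E+F\gr E\le\gr(E+FE)$.

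Let $q\colon U(L)\to Q=U(L)/U(L)K$ be the quotient map, and consider
\[\gr V\to(\gr V)\otimes Q,\qquad u\otimes w\mapsto\sum(u_{(1)}\otimes w)\otimes q(u_{(2)}).\]
This map is well defined, since the elements of $K$ are primitive and $q(U(L)K)=0$. It is $L$-linear for the diagonal action, and the counit of $Q$ provides a left inverse. By Lemma~\ref{lem:extract}, $Q$ is amenable. Lemma~\ref{lem:induce} completes the proof.
\end{proof}

To apply the theorem we need extensively amenable modules. Call an $L$-module $M$ \emph{locally of subexponential growth} if $\dim(V+SV+\dots+S^nV)$ grows subexponentially in $n$ for all finite-dimensional $S\le L$ and $V\le M$.

\begin{prop}\label{prop:subexp}
Over a Lie algebra, every module that is locally of subexponential growth is extensively amenable.
\end{prop}
\begin{proof}
Each finite-dimensional subspace of $U(M\rtimes L)$ lies in a power $F^r$ of some $F=\Bbbk+V+S$, with $V\le M$ and $S\le L$ finite-dimensional. Put $M_0=0$, $M_1=V$, and $M_{n+1}=M_n+SM_n$ for $n\ge1$. Choose a basis of $\bigcup_nM_n$ adapted to this filtration, and give weight $n$ to the $a_n=\dim(M_n/M_{n-1})$ vectors chosen at step $n$. Let $E_n\le\Sym(M)$ be spanned by the monomials of total weight at most $n$.

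Multiplication by $V$ raises the weight by at most $1$. So does the action of $S$, because a derivation changes only one factor of a monomial at a time. Thus $F^rE_n\le E_{n+r}$. Moreover
\[\sum_{n\ge0}(\dim E_n)z^n=\frac1{1-z}\prod_{n\ge1}(1-z^n)^{-a_n}.\]
The product converges for all $0<z<1$, since $\sum a_nz^n$ does. Hence, given $\epsilon>0$, the inequality $\dim E_{n+r}\ge(1+\epsilon)\dim E_n$ fails for some $n$, and this $E_n$ is the required subspace.
\end{proof}

\section{Minimal Cantor systems}

Let $T$ be a homeomorphism of a Cantor set $X$; it is \emph{minimal} if all its orbits are dense. For a unital algebra $B$, the crossed product $C(X,B)\rtimes_T\Z$ consists of the finite sums $a=\sum_jf_jt^j$ with $f_j\colon X\to B$ locally constant, multiplied according to the rule $tf=(f\circ T^{-1})t$. We say that $a$ has \emph{width at most $w$} if $f_j=0$ for $|j|>w$.

\begin{thm}\label{thm:cantor}
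If $T$ is minimal and $B$ is locally of subexponential growth, then $L=(C(X,B)\rtimes_T\Z)^-$ is amenable.
\end{thm}
\begin{proof}
For $x\in X$ and $a=\sum_jf_jt^j$, define a banded $\Z\times\Z$ matrix over $B$ by
\[\pi_x(a)_{n,m}=f_{n-m}(T^nx).\]
Each $\pi_x$ is a homomorphism of associative algebras, and is injective because the orbit of $x$ is dense. We also have
\begin{equation}\label{eq:shift}
\pi_{T^sx}(a)_{n,m}=\pi_x(a)_{n+s,m+s}.
\end{equation}
Fix $x\in X$ and write $\pi=\pi_x$.

Let $M$ be the space of $\Z\times\Z$ matrices over $B$ with finitely many nonzero entries. It is an $L$-module under $a\cdot\mu=[\pi(a),\mu]$. Let $P$ be the diagonal matrix with entries $1$ at the indices $n\ge0$ and $0$ elsewhere, and put
\[c(a)=[\pi(a),P].\]
The $(n,m)$ entry of $c(a)$ is $\pm\pi(a)_{n,m}$ if exactly one of $n,m$ is negative, and is zero otherwise. Since $\pi(a)$ is banded, $c(a)\in M$. The Jacobi identity shows that $c$ is a cocycle. We verify the two hypotheses of Theorem~\ref{thm:criterion}.

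\emph{The module $M$ is extensively amenable.} Let $S\le L$ and $V\le M$ be finite-dimensional. Choose $w$ such that the elements of $S$ have width at most $w$ and those of $V$ are supported in $[-w,w]^2$. A locally constant function on $X$ takes finitely many values. Hence some finite-dimensional $D\le B$ contains $1$ and all entries of all matrices in $\pi(S)$ and $V$. The matrices in $V+SV+\dots+S^nV$ are supported in $[-(n+1)w,(n+1)w]^2$ and have entries in $D^{n+1}$. This space therefore has dimension at most
\[(2(n+1)w+1)^2\dim D^{n+1},\]
and Proposition~\ref{prop:subexp} applies.

\emph{The kernel of $c$ is amenable.} Let $a_1,\dots,a_r\in\ker c$, and set
\[Y=\{y\in X:\pi_y(a_i)\text{ commutes with }P\text{ for }i=1,\dots,r\}.\]
This set contains $x$. It is open, since it is defined by the vanishing of finitely many locally constant functions. By minimality and compactness, finitely many translates of $Y$ cover $X$. Hence there is an $\ell$ such that every interval of $\ell$ consecutive integers meets
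\[J=\{s\in\Z:T^sx\in Y\}.\]
For $s\in J$, equation~\eqref{eq:shift} shows that $\pi(a_i)_{n,m}=0$ whenever exactly one of $n,m$ is less than $s$. So the matrices $\pi(a_1),\dots,\pi(a_r)$ are simultaneously block diagonal, with blocks of size at most $\ell$. Their entries lie in a finite set, so only finitely many different $r$-tuples of blocks occur. The associative algebra generated by the $a_i$ thus embeds in a finite product of matrix algebras over $B$, and has subexponential growth. The same holds for the Lie algebra they generate. By Lemma~\ref{lem:perm}, $\ker c$ is amenable.
\end{proof}

\begin{rem}\label{rem:Z2}
The theorem does not extend to minimal actions of $\Z^2$. Partition $\Z$ into sets $P_1,P_2,\dots$, where $P_n$ is a residue class modulo $2^n$, and enumerate the nonempty binary words as $w_1,w_2,\dots$. Form the array in $\{0,1\}^{\Z^2}$ whose $j$th row is the periodic sequence $\cdots w_nw_nw_n\cdots$ when $j\in P_n$. Each finite pattern of this array repeats along a subgroup of finite index, so its orbit closure $X$ is minimal.

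Let $t$ implement the horizontal shift, and let $p_0,p_1$ be the indicator functions of the two values at the origin. Every binary word occurs in some row, so $p_0t^{-1}$ and $p_1t^{-1}$ generate a free associative subalgebra of $C(X,\Bbbk)\rtimes\Z^2$, and hence a free Lie algebra. A free Lie algebra on $y,z$ is not amenable, since $\dim(yE+zE)=2\dim E$ for every finite-dimensional subspace $E$ of its enveloping algebra.
\end{rem}

\section{Simple Lie algebras}

Let $\Sigma$ be a finite alphabet, and let $X\subseteq\Sigma^\Z$ be a minimal subshift of positive entropy, with shift $(Tx)_n=x_{n+1}$. Positive entropy means that the number $\rho(n)$ of words of length $n$ occurring in $X$ grows exponentially. Such subshifts exist by~\cite{HK}; see also~\cite{Gri}. The space $X$ is a Cantor set, and $T$ has no periodic points.

Put $A=C(X,\Bbbk)\rtimes_T\Z$. This algebra is generated by $t,t^{-1}$ and the indicator functions $p_\sigma$ of the sets $\{x:x_0=\sigma\}$, for $\sigma\in\Sigma$.

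We recall why $A$ is simple. A nonzero ideal contains an element $a=\sum f_jt^j$ with $f_0\ne0$, say of width at most $w$. Choose a nonempty clopen set $Y$ on which $f_0$ is a nonzero constant, and which is disjoint from $T^jY$ for $0<|j|\le w$. Then $1_Ya1_Y$ is a nonzero multiple of $1_Y$. Finitely many translates of $Y$ cover $X$, so the ideal contains $1$.

For $i\ne j$ in $\{1,2,3\}$ and $a\in A$, let $e_{ij}(a)\in M_3(A)$ have $a$ in position $(i,j)$ and zeros elsewhere, and write $e_{ij}=e_{ij}(1)$. Let $L_X\le M_3(A)^-$ be the Lie algebra generated by all the $e_{ij}(a)$, and let $Z$ be its centre.

\begin{thm}\label{thm:simple}
The Lie algebra $S_X=L_X/Z$ is finitely generated, simple, amenable, and of exponential growth.
\end{thm}
\begin{proof}
Theorem~\ref{thm:cantor} with $B=M_3(\Bbbk)$ shows that $M_3(A)^-$ is amenable. By Lemma~\ref{lem:perm}, so is $S_X$.

For distinct $i,j,k$ we have
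\begin{equation}\label{eq:steinberg}
[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab).
\end{equation}
By induction, if $a$ is a product of $n$ elements of $\{t,t^{-1}\}\cup\{p_\sigma:\sigma\in\Sigma\}$, then $e_{ij}(a)$ is a Lie monomial of length $n$ in the elements $e_{kl}(t^{\pm1})$ and $e_{kl}(p_\sigma)$. These finitely many elements therefore generate $L_X$.

The product $p_{\sigma_0}t^{-1}\cdots p_{\sigma_{n-1}}t^{-1}$ is equal to $1_Yt^{-n}$, where $Y$ is the cylinder $\{x:x_0\cdots x_{n-1}=\sigma_0\cdots\sigma_{n-1}\}$. The $\rho(n)$ nonempty cylinders of this form give linearly independent elements of $A$. By~\eqref{eq:steinberg}, $e_{12}(A)\cap Z=0$. Hence the Lie monomials of length $2n$ span a subspace of $S_X$ of dimension at least $\rho(n)$, and $S_X$ has exponential growth.

It remains to show that an ideal $I$ of $L_X$ containing a non-central element $z$ is all of $L_X$. We first find a nonzero element $e_{ij}(a)$ in $I$. If $z$ is diagonal, it fails to commute with some $e_{ij}(b)$, and
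\[[z,e_{ij}(b)]=e_{ij}(z_{ii}b-bz_{jj})\]
will do. Otherwise $z_{ij}\ne0$ for some $i\ne j$. With $k$ the third index, we compute
\[[[e_{ki},z],e_{ji}]=e_{ki}(z_{ij})+e_{ji}(z_{ik}),\]
and the bracket of $e_{jk}$ with this element is $e_{ji}(z_{ij})$.

Now put $J_{ij}=\{a\in A:e_{ij}(a)\in I\}$. By~\eqref{eq:steinberg}, $J_{ij}A\subseteq J_{ik}$ and $AJ_{ij}\subseteq J_{kj}$ for distinct $i,j,k$. So the six sets $J_{ij}$ coincide, and form a nonzero two-sided ideal of $A$. Since $A$ is simple, $I=L_X$.
\end{proof}

\begin{cor}\label{cor:SL}
The Lie algebra $S_X$ belongs to $\AL$ but not to $\SL$, and $U(S_X)$ is an Ore domain.
\end{cor}
\begin{proof}
Let $\mathcal C$ be the class of Lie algebras that have no subquotient isomorphic to $S_X$. It is closed under subalgebras and quotients. Since $S_X$ is finitely generated, a Lie algebra outside $\mathcal C$ has a finitely generated subalgebra mapping onto $S_X$. It follows that $\mathcal C$ is closed under directed unions, and that it contains all Lie algebras of subexponential growth.

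Let $N$ be an ideal of $L$, and suppose that a subalgebra $L'\le L$ maps onto $S_X$. The image of $L'\cap N$ is an ideal of $S_X$, so it is $S_X$ or $0$. In the first case $S_X$ is a subquotient of $N$, and in the second it is a subquotient of $L/N$. Thus $\mathcal C$ is closed under extensions. We conclude that $\SL\subseteq\mathcal C$, while $S_X\notin\mathcal C$.

The last assertion is the usual consequence of amenability. For nonzero $a,b$ in the domain $U=U(S_X)$, choose $E$ with $\dim(aE+bE)<2\dim E$. Then $aE\cap bE\ne0$, so $aU\cap bU\ne0$. Applying the antipode gives the Ore condition on the other side.
\end{proof}

\begin{rem}
Over a countable field, the $S_X$ fall into continuum many isomorphism classes. Indeed, there are continuum many minimal subshifts of positive entropy on a suitable fixed alphabet~\cite{Gri}. The relations among the above generators of $S_X$ determine which words occur in $X$, and a countable Lie algebra has only countably many finite generating tuples.
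\end{rem}

\section{Tensor products}\label{sec:tensor}

Let $G=\langle g_0\rangle*\langle g_1\rangle$ with $g_0,g_1$ of order $3$. We construct modules that record the letters of a reduced word at some times and forget them at the other times. Long periods of forgetting will make a module extensively amenable. Two modules that forget at complementary times will nevertheless record the whole word between them.

Consider two modules over a cyclic group $\langle g\rangle$ of order $3$, namely
\[R=\Bbbk\langle g\rangle,\qquad\bar R=R/(1+g+g^2).\]
Write $e$ for the image of $1$ in either of them. Then $R=\Bbbk e\oplus R'$ and $\bar R=\Bbbk e\oplus\bar R'$, where $R'$ is spanned by $ge,g^2e$ and $\bar R'$ by $ge$. The components of $ge$ and $g^2e$ in $R'$ are linearly independent. Their components in $\bar R'$ are $ge$ and $-ge$, and in particular are nonzero.

For $I\subseteq\N$, put $(R_n,R_n')=(R,R')$ if $n\in I$, and $(R_n,R'_n)=(\bar R,\bar R')$ otherwise. Define
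\[M^0=\Bbbk m,\qquad M^{n+1}=M^n\otimes R_n',\qquad M(I)=\bigoplus_{n\ge0}M^n.\]
Identifying $M^n$ with $M^n\otimes e$, we have $M^n\oplus M^{n+1}=M^n\otimes R_n$. For $n\equiv i\pmod2$, let $g_i$ act on this subspace by $\mathrm{id}\otimes g$, and let $g_1$ fix $m$. This makes $M(I)$ a $G$-module. We call the subspaces just mentioned the \emph{$i$-blocks}, counting $M^0$ as a $1$-block. For each $i$, the module $M(I)$ is the direct sum of its $i$-blocks.

\begin{lem}\label{lem:gaps}
If $I\cap[p,p+3^p]=\varnothing$ for infinitely many $p$, then $M=M(I)$ is extensively amenable.
\end{lem}
\begin{proof}
Choose a basis $\mathcal V$ of $M$ consisting of homogeneous vectors. The algebra $\Sym(M)\#\Bbbk G$ is generated by $g_0$, $g_1$ and $\mathcal V$. For $E\le\Sym(M)$ put $b_E(a)=\dim((E+aE)/E)$. Both $b_E(a+a')$ and $b_E(aa')$ are at most $b_E(a)+b_E(a')$. It therefore suffices, given a finite $S\subseteq\mathcal V$ and $\epsilon>0$, to find a finite-dimensional $E$ with
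\begin{equation}\label{eq:goal}
b_E(g_0)+b_E(g_1)+\sum_{v\in S}b_E(v)<\epsilon\dim E.
\end{equation}

Fix $\alpha>0$, and an integer $p$ as in the hypothesis that exceeds the degrees of the elements of $S$. Let $\varphi(n)$ be equal to $\alpha$ for $n\le p$, equal to $0$ for $n\ge p+3^p$, and affine in between. For $v\in\mathcal V$ and $i=0,1$, set $\alpha_i(v)=\varphi(n')$, where $n'$ is the lowest degree in the $i$-block containing $v$. If $v$ has degree $n\ge1$, then $\alpha_0(v)$ and $\alpha_1(v)$ are $\varphi(n-1)$ and $\varphi(n)$ in some order. They differ only if $p<n\le p+3^p$, and for these $n$ we have $\dim M^n=\dim M^p\le2^p$. Hence
\[\delta\coloneqq\sum_{v\in\mathcal V}(\alpha_0(v)-\alpha_1(v))^2\le3^p\,2^p\,(\alpha/3^p)^2=\alpha^2(2/3)^p.\]

Let $\mu_i$ be the probability measure on the monomials in $\mathcal V$ under which the exponents are independent, and $v$ has exponent $k$ with probability $(1-\theta)\theta^k$, where $\theta=\tanh^2\alpha_i(v)$. All but finitely many of these $\theta$ vanish. For the parameters $\theta=\tanh^2\beta$ and $\theta'=\tanh^2\beta'$ we have
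\[\sum_{k\ge0}\sqrt{(1-\theta)\theta^k(1-\theta')\theta'^k}=\frac1{\cosh(\beta-\beta')}\ge e^{-(\beta-\beta')^2/2}.\]
Multiplying over $v$ gives $\sum_u\sqrt{\mu_0(u)\mu_1(u)}\ge e^{-\delta/2}$, the sum running over all monomials $u$. By the Cauchy--Schwarz inequality,
\[\|\mu_0-\mu_1\|_1\le2\sqrt{1-e^{-\delta}}\le2\sqrt\delta.\]

For $s>0$, let $\Omega_i(s)$ be the finite set of monomials $u$ with $\mu_i(u)>s$, and let $E_i(s)$ be its span. The number $\mu_i(u)$ depends only on the degrees of $u$ in the various $i$-blocks, and $g_i$ preserves these degrees. Thus $g_iE_i(s)=E_i(s)$.

Write $E=E_0(s)$. Then $b_E(g_0)=0$. The element $g_1$ maps the monomials in $\Omega_0(s)\cap\Omega_1(s)$ into $E_1(s)$, so
\[b_E(g_1)\le|\Omega_1(s)\setminus\Omega_0(s)|+|\Omega_0(s)\setminus\Omega_1(s)|.\]
For $v\in S$ we have $\mu_0(vu)=\mu_0(u)\tanh^2\alpha$, so $b_E(v)$ is the number of monomials $u$ with $\mu_0(u)\tanh^2\alpha\le s<\mu_0(u)$. Integrating over $s$, we find $\int_0^\infty\dim E\,ds=1$ and
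\[\int_0^\infty\Bigl(b_E(g_0)+b_E(g_1)+\sum_{v\in S}b_E(v)\Bigr)ds\le2\sqrt\delta+|S|(1-\tanh^2\alpha).\]
Take first $\alpha$ large, and then $p$ large, so that the right-hand side is less than $\epsilon$. Then~\eqref{eq:goal} holds for some $s$.
\end{proof}

Define $p_0=0$ and $p_{l+1}=p_l+3^{p_l}+1$. Let $I_1$ be the union of the integer intervals $[p_l,p_{l+1})$ with $l$ even, and let $I_2=\N\setminus I_1$. Write $M_j=M(I_j)$, and $m_j$ for its vector $m$.

\begin{thm}\label{thm:tensor}
The modules $M_1$ and $M_2$ are extensively amenable, while $M_1\otimes M_2$ contains the non-amenable permutation module $\Bbbk[G/\langle g_1\rangle]$.

Consequently $M=M_1\oplus M_2$ is extensively amenable, but $M\otimes M$ is not, and $\Sym(M\oplus M^{\otimes2})$ is not amenable over its smash product with $\Bbbk G$.
\end{thm}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:gaps}. The vector $m_1\otimes m_2$ is fixed by $g_1$. The left cosets of $\langle g_1\rangle$ are represented by the reduced words
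\[\gamma=g_{n-1}^{\epsilon_{n-1}}\cdots g_1^{\epsilon_1}g_0^{\epsilon_0}\qquad(n\ge0,\ \epsilon_k\in\{1,2\}),\]
where the indices of the $g_k$ are read modulo $2$. By induction on $n$, the vector $\gamma m\in M(I)$ has no component of degree greater than $n$, and its component in $M^n=R_0'\otimes\dots\otimes R_{n-1}'$ is
\[\xi_0(\epsilon_0)\otimes\dots\otimes\xi_{n-1}(\epsilon_{n-1}),\]
where $\xi_k(\epsilon)$ is the component of $g^\epsilon e$ in $R_k'$.

After reordering the factors, the component of $\gamma(m_1\otimes m_2)$ in $M_1^n\otimes M_2^n$ is therefore
\[\bigotimes_{k<n}\bigl(\xi_k^{(1)}(\epsilon_k)\otimes\xi_k^{(2)}(\epsilon_k)\bigr),\]
the superscript indicating the module. Each $k$ belongs to exactly one $I_j$. For that $j$ the vectors $\xi_k^{(j)}(1),\xi_k^{(j)}(2)$ are independent, and for the other one they are nonzero. So the $2^n$ words of length $n$ give independent components in $M_1^n\otimes M_2^n$, while shorter words give the component $0$. Hence the vectors $\gamma(m_1\otimes m_2)$ are linearly independent, and span a copy of $\Bbbk[G/\langle g_1\rangle]$.

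The $G$-set $G/\langle g_1\rangle$ is not amenable, because $G$ is not amenable and $\langle g_1\rangle$ is finite. A permutation module is amenable if and only if the underlying $G$-set is~\cite[Theorem~1.4]{B08}. The remaining assertions follow from Lemma~\ref{lem:ea}.
\end{proof}

No permutation module behaves in this way. By~\cite[Theorem~4.1]{BE}, $\Bbbk[Y]$ is extensively amenable exactly when the $G$-set $Y$ is. In that case so is $Y\times Y$, as one sees by pushing an invariant mean on finite subsets forward along $F\mapsto F\times F$. The two functors of Theorem~\ref{main:tensor} thus agree on all permutation modules, and differ only on modules of a different kind.

\end{document}
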